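\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ag}{\mathcal A}
\newcommand{\Dg}{\mathcal D}
\newcommand{\Eg}{\mathcal E}
\newcommand{\Fg}{\mathcal F}
\newcommand{\Ng}{\mathcal N}
\newcommand{\Sg}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ax}{\langle x\rangle}
\newcommand{\ay}{\langle y\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the $L^p$-bounds for wave operators
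of Schr\"odinger operators with threshold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H=-\Delta+V$ on $\R^m$, $m=3$ or $m\geq5$, have an eigenvalue or a
resonance at zero. We give a short proof of Yajima's theorems which determine
the $1<p<\infty$ for which the wave operators $W_\pm$ are bounded in
$L^p(\R^m)$ and which identify the finite rank obstruction for larger $p$.
On each dyadic frequency shell we solve the Lippmann-Schwinger equation in an
algebra of Fourier multipliers by a Neumann series, and we then sum over the
shells. Odd and even dimensions, eigenvalues and resonances are treated
together. We need only $|V(x)|\leq C\ax^{-\delta}$ with $\delta>m+2$, besides
the usual high energy condition. We also correct a constant: for $m\geq 5$ and
$m/2<p<m$ the bounded operator is $W_\pm+P$, where $P$ is the projection onto
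the zero energy eigenspace.
\end{abstract}

\section{Introduction}

Let $H_0=-\Delta$ and $H=H_0+V$ act in $L^2(\R^m)$, where $V$ is real and
$|V(x)|\leq C\ax^{-\delta}$ with $\delta>2$, $\ax=(1+|x|^2)^{1/2}$. The strong
limits
\[
W_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}
\]
are isometries onto the absolutely continuous subspace of $H$, and
$f(H)P_{ac}(H)=W_\pm f(H_0)W_\pm^*$ (\cite{Ag,Ku}). Bounds for $W_\pm$ in
$L^p(\R^m)$ therefore carry estimates for functions of $H_0$ over to
functions of $H$.

The admissible exponents are decided by the finite dimensional spaces
\begin{gather*}
\Ng=\{\phi\in\ax L^2(\R^m)\colon (1+(-\Delta)^{-1}V)\phi=0\},\\
\Eg_0=\{\phi\in\Ng\colon\la V,\phi\ra=0\},\qquad
\Eg_1=\{\phi\in\Eg_0\colon\la x_iV,\phi\ra=0,\ 1\leq i\leq m\},
\end{gather*}
where $\la u,v\ra=\int\overline uv\,dx$. The weight $\ax$ may be replaced by
$\ax^s$ for any $1/2<s<\delta-1/2$. The eigenspace $\Eg=\ker H$ equals
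$\Eg_0$ if $m=3$ and $\Ng$ if $m\geq5$ (\cite{JK,Je}). We denote the
orthogonal projections onto $\Eg,\Eg_0,\Eg_1$ by $P,P_0,P_1$.

If $\Ng=\{0\}$, then $W_\pm$ are bounded for all $1\leq p\leq\infty$ under
suitable conditions on $V$ (\cite{Y-95,Y-odd,FY}). For $\Ng\neq\{0\}$ and
$m\geq5$, Goldberg and Green \cite{GG} obtained the range $1\leq p<m/2$, and
enlarged it to $p<m$ when $\Ng=\Eg_0$ and to $p<\infty$ when $\Ng=\Eg_1$.
Yajima \cite{Y} showed that these conditions are necessary, settled the case
$m=3$, and described the unbounded part of $W_\pm$; see \cite{Y-3d} for the end
points when $m=3$. In the absence of resonances, Erdo\u gan, Green and LaMaster
\cite{EGL1,EGL2} later gave proofs of the positive results which do not depend
on the parity of $m$, and Cheng, Miao and Yao \cite{CMY} classified the low
energy part for all $1\leq p\leq\infty$ when $\delta>m+4$.

Our purpose is to give a simple proof of the main results of \cite{Y},
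Theorems 1.3, 1.4 and 1.5 there. We make the following assumption throughout.

\begin{assumption}\label{ass}
$m=3$ or $m\geq5$, $V$ is real and, with $m_*=(m-1)/(m-2)$,
\begin{enumerate}
\item[{\rm(1)}] $\Fg(\ax^{2\sigma}V)\in L^{m_*}(\R^m)$ for some $\sigma>1/m_*$;
\item[{\rm(2)}] $|V(x)|\leq C\ax^{-\delta}$ for some $\delta>m+2$.
\end{enumerate}
\end{assumption}

\noindent
In \cite{Y} it is assumed that $\delta>m+4$ for $m\leq7$ and $\delta>m+3$ for
$m\geq8$. Condition (1) enters only at high energy.

When $m=3$ and $\Ng\neq\Eg$, take a real $\ph_0\in\Ng\setminus\Eg$, let $D_2$
be the convolution with $|x|/8\pi$, and define the canonical resonance $\ph$
and a constant $a$ by
\begin{equation}\label{can}
\ph=\ph_0+PVD_2V\ph_0,\qquad a=4\pi i\,\la V,\ph\ra^{-2}.
\end{equation}
The operator $a\ph\otimes|D|^{-1}V\ph$, where $(f\otimes g)u=f\la g,u\ra$, does
not depend on $\ph_0$ (see Lemma \ref{zero}). If $\Ng=\Eg$, all terms
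containing $\ph$ are to be omitted.

\begin{theorem}\label{th3}
Let $m=3$. Then:
\begin{enumerate}
\item[{\rm(1)}] $W_\pm$ are bounded in $L^p(\R^3)$ for $1<p<3$.
\item[{\rm(2)}] $W_\pm\mp a\ph\otimes|D|^{-1}V\ph+P$ are bounded in
$L^p(\R^3)$ for $3<p<\infty$. The same holds with $P-P_1$ in place of $P$.
\item[{\rm(3)}] If $\Ng=\Eg_1$, then $W_\pm$ are bounded for all
$1\leq p<\infty$. Otherwise they are unbounded for every $p\geq3$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th5}
Let $m\geq5$. Then:
\begin{enumerate}
\item[{\rm(1)}] $W_\pm$ are bounded in $L^p(\R^m)$ for $1\leq p<m/2$.
\item[{\rm(2)}] $W_\pm+P$ and $W_\pm+P-P_0$ are bounded for
$\frac m{m-2}<p<m$. If $\Eg=\Eg_0$, then $W_\pm$ are bounded for
$1\leq p<m$. Otherwise they are unbounded for every $p\geq m/2$.
\item[{\rm(3)}] Let $\Eg=\Eg_0$. Then $W_\pm+P$ and $W_\pm+P-P_1$ are bounded
for $\frac m{m-2}<p<\infty$. If $\Eg=\Eg_1$, then $W_\pm$ are bounded for
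$1\leq p<\infty$. Otherwise they are unbounded for every $p\geq m$.
\end{enumerate}
\end{theorem}

\begin{remark}
Three formulas printed in the arXiv version of \cite{Y} differ from ours and
need correction.

(1) For $m/2<p<m$, $P$ is multiplied there by a constant smaller than $1$
($1/2$ if $m=5$, $3/8$ if $m=7$). If $\Eg=\Eg_0$ this makes no difference, as
$P$ is then bounded for these $p$. If $\Eg\neq\Eg_0$, Theorem \ref{th5} (2)
shows that $W_\pm+cP$ is bounded only for $c=1$. This case occurs: take
$V=\Delta\phi/\phi$ with $\phi>0$ smooth and equal to $|x|^{2-m}$ for large
$|x|$. The projection is also the leading obstruction found in \cite{CMY}.

(2) For $m=5$ a further rank one term is subtracted there. Its factors are
interchanged in the theorem; as derived in \cite[Lemma 5.1]{Y}, it is a
multiple of $f\otimes|D|^{-1}Vf$, where $f=PV\in\Eg$. Since $f=O(\ax^{-3})$ and
$|D|^{-1}Vf=O(\ax^{-4})$, this operator is bounded for $5/3<p<5$, and it may be
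added to $W_\pm+P$ at will.

(3) The sign of $a$ in Theorem \ref{th3} (2) is opposite to that in
\cite[Theorem 1.3]{Y}, and agrees with what is proved for $W_-$ in
\cite[Lemma 4.4]{Y}.
\end{remark}

The proofs mentioned above expand $(1+G_0(\lam)V)^{-1}$, or its symmetric form,
near $\lam=0$, $G_0(\lam)$ being the free resolvent. They control about $m/2$
derivatives of the remainder and then estimate the resulting oscillatory
integrals term by term or region by region. We never differentiate the inverse.
Instead we regard $\lam=|\xi|$ as an element of an algebra of $L^1$ multipliers
on the shell $|\xi|\sim\ep$, and invert in that algebra. One algebraic identity,
\eqref{key} below, then yields the singular part together with the multiplier
bound for the remainder. Only one oscillatory integral is estimated, and the
sum over the shells is a geometric series, except for one explicit term when
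$m=3$. From the earlier $L^p$ theory we use just the high energy bound of
\cite{Y-odd,FY}, which does not involve the threshold and is likewise quoted
in \cite{Y,GG,CMY}.

Several ingredients are borrowed. The form of the singular part and Lemma
\ref{zero} go back to Jensen and Kato \cite{JK,Je}. Inversion in Wiener type
algebras was used at a regular threshold in $\R^3$ in \cite{BG,Be,BS}. Kernel
bounds like Lemma \ref{schur} are standard in the subject (\cite{FY,GG,EG}).
Writing $W_\pm$ as a superposition of translates of one model operator composed
with multipliers, and proving unboundedness by the Hausdorff-Young inequality,
are ideas of Yajima \cite{Y-2d,Y-4d}. The use of the Hilbert transform of
spherical means in Section \ref{sec3d} comes from \cite{Y-odd,Y,DMSY}.

We write $\hat u(\xi)=\Fg u(\xi)=\int e^{-ix\xi}u(x)dx$ and
$\Dg=\{u\colon\hat u\in C_0^\infty(\R^m\setminus\{0\})\}$. ``Bounded in $L^p$''
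refers to an estimate on $L^2\cap L^p$. For $1<p<\infty$ it suffices to prove
it on the dense subspace $\Dg$, because the operators in the theorems are
continuous from $L^2$ to $L^2+L^\infty$. Complex conjugation interchanges $W_+$
and $W_-$, commutes with the projections and with $\ph\otimes|D|^{-1}V\ph$, and
changes the sign of $a$. We therefore consider only $W=W_-$. Constants $C$
never depend on $\ep$.

Section \ref{secpre} contains the facts on $G_0(\lam)$ and $\Ng$ and introduces
the algebra. In Section \ref{seclow} we solve the Lippmann-Schwinger equation
and sum over the shells. The two theorems are deduced in Sections \ref{sec3d}
and \ref{sec5d}.

\section{Preliminaries}\label{secpre}

\subsection{The free resolvent}

The boundary value $G_0(\lam)=(H_0-(\lam+i0)^2)^{-1}$ is the convolution with
\[
G_0(\lam,x)=|x|^{2-m}h(\lam|x|),\qquad
h(r)=\tfrac i4(r/2\pi)^{\nu}H^{(1)}_\nu(r),\quad\nu=\tfrac{m-2}2 .
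\]
We need the following classical properties of Bessel functions (\cite{Wa}).
The function $h$ is bounded on the positive imaginary axis, and
\begin{equation}\label{small}
h(r)=h_0+h_1r+h_2r^2+\rho(r),\qquad|\rho^{(k)}(r)|\leq C_k|r|^{3-k}
\end{equation}
for $0<|r|\leq4$, $\Im r\geq0$. Here $h_1=0$ if $m\geq5$, and
$h(r)=e^{ir}/4\pi$ if $m=3$. For $r\geq1/4$ and unit vectors $\omega'$,
\begin{equation}\label{large}
h(r)=e^{ir}r^{\frac{m-3}2}b_0(r),\qquad
\int_{\mathbb S^{m-1}}e^{-ir\omega\omega'}d\omega
=r^{-\frac{m-1}2}\sum_\pm e^{\pm ir}b_\pm(r),
\end{equation}
where the $k$-th derivatives of $b_0$ and $b_\pm$ are $O(r^{-k})$.

Let $A_j$ be the convolution with $h_j|x|^{j+2-m}$ and set
\[
G_l(\lam)=G_0(\lam)-\sum_{0\leq j<l}\lam^jA_j,\qquad l=1,2,3 .
\]
We write $G_l(\lam,x)$ for the convolution kernel. Note that
$A_0=(-\Delta)^{-1}$, that $A_1=0$ if $m\geq5$, and that
$A_1=\frac i{4\pi}1\otimes1$ and $A_2=-D_2$ if $m=3$.

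Fix $\theta\in C_0^\infty((1/4,4))$ with $\theta=1$ on $[1/2,2]$.

\begin{lemma}\label{schur}
The kernel
\[
J(x,y)=\frac{\one_{|x|\geq1}}{(2\pi)^m}
\int e^{-iy\xi}G_0(|\xi|,x)\theta(|\xi|)d\xi
\]
satisfies $\sup_x\int|J(x,y)|dy+\sup_y\int|J(x,y)|dx<\infty$.
\end{lemma}

\begin{proof}
Use polar coordinates $\xi=\lam\omega$ and \eqref{large}. For $|y|\geq1$,
$J(x,y)$ is $(|x||y|)^{-(m-1)/2}$ times a sum of two integrals over
$1/4<\lam<4$ with phases $\lam(|x|\pm|y|)$, whose amplitudes are compactly
supported and have derivatives bounded uniformly in $x$ and $y$. For $|y|<1$
we keep the spherical integral in the amplitude. Integration by parts gives,
for every $n$,
\[
|J(x,y)|\leq C_n(\ax\ay)^{-\frac{m-1}2}\la|x|-|y|\ra^{-n}.
\]
As $\ax/\ay$ and $\ay/\ax$ are at most $2\la|x|-|y|\ra$, we obtain
\[
|J(x,y)|\leq C\min(\ax^{1-m},\ay^{1-m})\la|x|-|y|\ra^{-2},
\]
and the lemma follows.
\end{proof}

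\subsection{Solutions at zero energy}

\begin{lemma}\label{zero}
{\rm(1)} Every $\phi\in\Ng$ is continuous and is $O(\ax^{2-m})$. It is
$O(\ax^{1-m})$ if $\phi\in\Eg_0$ and $O(\ax^{-m})$ if $\phi\in\Eg_1$. Hence
$P_0$ is bounded in $L^p$ for $\frac m{m-1}<p<m$, and $P_1$ for $1<p<\infty$.

\noindent{\rm(2)} For $\phi,\phi'\in\Eg$ we have
$\la V\phi,A_2V\phi'\ra=\la\phi,\phi'\ra$.
\end{lemma}

\begin{proof}
(1) We have $V\phi\in L^1\cap L^2$, $V\in L^1\cap L^\infty$, and
$|x|^{2-m}\in L^q+L^\infty$ for $q<m/(m-2)$. Finitely many applications of
Young's inequality to $\phi=-A_0V\phi$ show that $\phi$ is bounded and
continuous, so that $|V\phi|\leq C\ax^{-\delta}$. Let $|x|\geq1$. In
$\phi(x)=-h_0\int|x-y|^{2-m}(V\phi)(y)dy$, expand $|x-y|^{2-m}$ to first order
in $y$ for $|y|<|x|/2$. Since $\delta>m+2$, the Taylor remainder and all
integrals over $|y|\geq|x|/2$ are $O(|x|^{-m})$. Thus
\[
\phi(x)=-\frac{h_0\la V,\phi\ra}{|x|^{m-2}}
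-\frac{(m-2)h_0}{|x|^m}\sum_ix_i\la y_iV,\phi\ra+O(|x|^{-m}).
\]

(2) Since $\widehat{V\phi}=-|\xi|^2\hat\phi$, we have as $\mu\downarrow0$
\[
\frac{\la V\phi,G_1(i\mu)V\phi'\ra}{(i\mu)^2}
=\frac1{(2\pi)^m}\int\frac{|\xi|^2}{|\xi|^2+\mu^2}\,
\overline{\hat\phi}\,\widehat{\phi'}\,d\xi\to\la\phi,\phi'\ra .
\]
The left side is $\la V\phi,A_2V\phi'\ra+O(\mu)$, because $A_1V\phi'=0$ and
$|G_3(i\mu,x)|\leq C\mu^3|x|^{5-m}$.
\end{proof}

Let $\phi_1,\dots,\phi_d$ be a real orthonormal basis of $\Eg$, and put
$\phi_0=\ph$ if $\Ng\neq\Eg$. Then $\{\phi_j\}$ is a basis of $\Ng$. Definition
\eqref{can} reads $\ph=\ph_0-\sum_{j\geq1}\la V\phi_j,A_2V\ph_0\ra\phi_j$. By
Lemma \ref{zero} (2), $\ph$ is unchanged if an element of $\Eg$ is added to
$\ph_0$, so it is unique up to a real factor, and
\begin{equation}\label{orth}
\la V\phi_j,A_2V\phi_k\ra=\delta_{jk}\qquad
\text{for $j\geq1$ and all $k$, including $k=0$.}
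\end{equation}

\subsection{Fourier multipliers on a shell}

Let $\Gamma_\ep=\{\xi\colon\ep/2\leq|\xi|\leq2\ep\}$. We denote by $\Ag_\ep$ the
set of restrictions $\alpha$ to $\Gamma_\ep$ of Fourier transforms of finite
complex measures, and by $|\alpha|_\ep$ the infimum of the total variations of
the measures which represent $\alpha$. As a quotient of the measure algebra by
a closed ideal, $\Ag_\ep$ is a commutative Banach algebra with unit. Clearly
\[
\sup|\alpha|\leq|\alpha|_\ep=|\alpha(\ep\,\cdot)|_1,\qquad|e^{ix\xi}|_\ep=1 .
\]
Multiplying by $\theta(|\xi|)$ and integrating by parts, we see that
\begin{equation}\label{smooth}
|\alpha|_1\leq C\|\alpha\|_{C^{m+1}(1/4\leq|\xi|\leq4)} .
\end{equation}
In particular $|\alpha|_\ep\leq C_\alpha\ep^k$ if $\alpha$ is smooth for
$\xi\neq0$ and homogeneous of degree $k$. If $v\in\Dg$ and
$\supp\hat v\subset\Gamma_\ep$, the inequalities of Young and Bernstein give,
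for $1\leq p\leq\infty$,
\begin{equation}\label{bern}
\|\alpha(D)v\|_p\leq|\alpha|_\ep\|v\|_p,\qquad
\Big|\int\alpha\hat v\,d\xi\Big|\leq C\ep^{m/p}|\alpha|_\ep\|v\|_p .
\end{equation}

From now on $\lam$ stands for the function $|\xi|$. By \eqref{smooth},
$e^{ix\xi}$ is a continuous $\Ag_\ep$-valued function of $x$, and so is
$G_l(\lam,x)$ for $x\neq0$.

\begin{lemma}\label{taylor}
For $0<\ep\leq1$ and $0\leq l\leq3$,
\[
|G_l(\lam,x)|_\ep\leq C\big(\ep^l|x|^{l+2-m}+\ep^{m-2}\one_{\ep|x|\geq1}\big)
\leq C'\ep^l\big(|x|^{l+2-m}+1\big).
\]
\end{lemma}

\begin{proof}
Put $t=\ep|x|$. We must estimate the norm in $\Ag_1$ of
\[
G_l(\ep|\xi|,x)=|x|^{2-m}\Big(h(t|\xi|)-\sum_{j<l}h_jt^j|\xi|^j\Big).
\]
For $t\leq1$ it is at most $C|x|^{2-m}t^l$ by \eqref{small} and \eqref{smooth}.
For $t\geq1$ the sum over $j$ obeys the same bound, and
$G_0(\ep|\xi|,x)=\ep^{m-2}G_0(|\xi|,\ep x)$ has norm at most
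$\ep^{m-2}\int|J(\ep x,y)|dy\leq C\ep^{m-2}$. For the second inequality, note
that $\ep^{m-2}\leq\ep^l$ if $l\leq m-2$, and that
$\ep^{m-2}\leq\ep^l|x|^{l+2-m}$ if $l>m-2$ and $t\geq1$.
\end{proof}

\section{Reduction to low energy and estimates on shells}\label{seclow}

For a function $F(x,\xi)$ we write
\[
\Op(F)u(x)=\frac1{(2\pi)^m}\int F(x,\xi)\hat u(\xi)d\xi .
\]
Operators such as $G_l(\lam)V$, abbreviated to $G_lV$, act on $F$ in the
variable $x$. Let $e(x,\xi)=e^{ix\xi}$, so that $\Op(e)=1$. We quote two
results.

\smallskip\noindent
(a) \emph{Eigenfunction expansion} (\cite{Ag,Ku}). For $\xi\neq0$ the outgoing
scattering eigenfunction $\psi(\cdot,\xi)\in e(\cdot,\xi)+\ax L^2$ satisfies
\begin{equation}\label{LS}
(1+G_0(\lam)V)\psi=e,\qquad\text{and}\qquad Wu=\Op(\psi)u,\quad u\in\Dg .
\end{equation}
The iteration in the proof of Lemma \ref{zero} shows that $\psi(\cdot,\xi)$ is
bounded and continuous.

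\smallskip\noindent
(b) \emph{High energy bound} (\cite{Y-odd} for odd $m$, \cite[Section 6]{FY}
for even $m$). Under Assumption \ref{ass}, whatever $\Ng$ may be,
$W(1-\chi(D))$ is bounded in $L^p$, $1\leq p\leq\infty$, for every radial
$\chi\in C_0^\infty(\R^m)$ which equals $1$ near the origin.

\subsection{Low energy behavior of the scattering eigenfunctions}

Fix $1<\tau<\delta-m-1$, so that $\ax^{\tau+1}V\in L^1\cap L^\infty$. With
$C_\infty$ denoting continuous functions which tend to $0$ at infinity, let
\[
X=\ax^\tau C_\infty(\R^m),\qquad X_\ep=\ax^\tau C_\infty(\R^m;\Ag_\ep),
\qquad\|F\|_\ep=\sup_x\ax^{-\tau}|F(x,\cdot)|_\ep .
\]
We use $\|\cdot\|_\ep$ also for the norm of operators in $X_\ep$. Note that
$\|e\|_\ep=1$.

\begin{lemma}\label{lift}
{\rm(1)} A bounded operator $B$ in $X$, applied for each $\xi$, defines an
operator in $X_\ep$ with $\|B\|_\ep\leq\|B\|$.

\noindent{\rm(2)} $\|G_lV\|_\ep\leq C\ep^l$ for $l=0,1,2$ and $0<\ep\leq1$.
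\end{lemma}

\begin{proof}
(1) Finite sums $F=\sum f_i(x)\alpha_i(\xi)$ with $f_i\in X$ and
$\alpha_i\in\Ag_\ep$ are dense in $X_\ep$, by a partition of unity. For such
$F$ and $\ell\in\Ag_\ep^*$ we have $\ell(BF)=B(\ell(F))$. Take the norm in $X$
and the supremum over $\|\ell\|\leq1$.

(2) By Lemma \ref{taylor},
$|G_l(\lam,x-y)|_\ep\leq C\ep^l(|x-y|^{2-m}+\ax\ay)$. Hence $G_lVF$ is
continuous in $x$ and $|(G_lVF)(x,\cdot)|_\ep\leq C\ep^l\ax\|F\|_\ep$.
\end{proof}

Let $q_j(\lam)=\lam^{-2}$ for $j\geq1$ and $q_0(\lam)=-a\lam^{-1}$. We define
\begin{gather*}
S=\sum_jq_j(\lam)\,\phi_j\otimes V\phi_j,\qquad
\psi_s=Se=\sum_j\phi_j(x)\gamma_j(\xi),\\
\gamma_j(\xi)=q_j(|\xi|)\int e^{iy\xi}(V\phi_j)(y)dy .
\end{gather*}
The order of the singularity of $\psi_s$ at $\xi=0$ is
\[
\ka=\begin{cases}0&\text{if }\Ng=\Eg_1,\\
2&\text{if $m\geq5$ and }\Ng\neq\Eg_0,\\
1&\text{otherwise.}\end{cases}
\]
The following proposition is the main step.

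\begin{proposition}\label{main}
There is $0<\ep_0\leq1/2$ such that, for $0<\ep\leq\ep_0$, both $\psi_s$ and
$\psi_r=\psi-\psi_s$ belong to $X_\ep$ and
\[
\|\psi_s\|_\ep\leq C\ep^{-\ka},\qquad\|\psi_r\|_\ep\leq C(1+\ep^{1-\ka}).
\]
\end{proposition}

\begin{proof}
We have $|y\xi|_\ep\leq C\ep|y|$ and $|e^{ity\xi}|_\ep=1$. By Taylor's formula
with integral remainder, the norm of $\int e^{iy\xi}V\phi\,dy$ in $\Ag_\ep$ is
$O(1)$, $O(\ep)$ or $O(\ep^2)$ for $\phi$ in $\Ng$, $\Eg_0$ or $\Eg_1$
respectively. This proves the bound for $\psi_s$.

Let $L=1+A_0V$. The operator $A_0V$ maps the unit ball of $X$ to uniformly
bounded and uniformly Lipschitz functions, so it is compact in $X$. Its range
consists of functions which are $O(\ax^{2-m})$, so the kernel of $L$ in $X$ is
$\Ng$. The form $-\la V\phi,\phi\ra=\la V\phi,A_0V\phi\ra$ is positive definite
on $\Ng$. Hence there is a bounded projection $Q$ of $X$ onto $\Ng$ whose kernel
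is $\{f\colon\la V\phi_j,f\ra=0\text{ for all }j\}$. Since
$\la V\phi_j,Lf\ra=\la L\phi_j,Vf\ra=0$, we have
\[
QL=LQ=0,\qquad SL=0,\qquad QS=S .
\]
If $(L+Q)f=0$, we apply $Q$ and find $Qf=0=Lf$, that is, $f=0$. By the Fredholm
alternative $B=(L+Q)^{-1}$ exists, and $BL=1-Q$. As $1+G_0V=L+G_1V$, we arrive
at the identity
\begin{gather}
(B+S)(1+G_0V)=1+N+K,\label{key}\\
N=SG_1V(1-Q),\qquad K=BG_1V+(SG_1V-1)Q .\notag
\end{gather}

We claim that $\|N\|_\ep\leq C$ and $\|K\|_\ep\leq C\ep$. For $j\geq1$ we have
$\la V\phi_j,A_1f\ra=0$ for all $f\in L^1$, so $G_1$ may be replaced by $G_2$
in the $j$-th term of $SG_1V$. Lemma \ref{lift} then gives
$\|SG_1V\|_\ep\leq C$, which bounds $N$, and $\|BG_1V\|_\ep\leq C\ep$. Next, by
\eqref{orth} and Lemma \ref{taylor} with $l=3$ and $l=2$, we have in $\Ag_\ep$
\begin{align*}
\la V\phi_j,G_1V\phi_k\ra&=\lam^2\delta_{jk}+O(\ep^3),\qquad j\geq1,\\
\la V\phi_0,G_1V\phi_k\ra&=\frac{i\lam}{4\pi}\la V,\ph\ra^2\delta_{0k}+O(\ep^2).
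\end{align*}
Multiplication by $q_j(\lam)$ turns both right sides into
$\delta_{jk}+O(\ep)$. Thus $\|(SG_1V-1)\phi_k\|_\ep\leq C\ep$ for all $k$, and
the claim follows.

Since $(1-Q)S=0$, we have $NS=0$ and $N^2=0$. Hence $(1+N)^{-1}=1-N$ and, by
the Neumann series, $T=1+N+K$ has a uniformly bounded inverse in $X_\ep$ for
small $\ep$. For fixed $\xi\in\Gamma_\ep$, the operators $N$ and $K$ obey the
same bounds in $X$ (apply them to functions independent of $\xi$), so $T$ is
also injective in $X$. By \eqref{LS} and \eqref{key}, $T\psi=(B+S)e$ for each
$\xi$, and $\psi$ must coincide with $T^{-1}(B+S)e\in X_\ep$. Finally
$T\psi_s=\psi_s+K\psi_s$, so that
\[
\psi_r=T^{-1}(Be-K\psi_s).
\]
This gives the bound for $\psi_r$.
\end{proof}

\subsection{Estimates on a single shell}

\begin{lemma}\label{shell}
Let $0<\ep\leq1/2$, $F\in X_\ep$, and let $v\in\Dg$ satisfy
$\supp\hat v\subset\Gamma_\ep$.
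\begin{enumerate}
\item[{\rm(1)}] For $1\leq p<\infty$,
\[
\|\Op(G_0VF)v\|_p\leq C|\log\ep|\,(\ep^{m/p}+\ep^{m-2})\|F\|_\ep\|v\|_p .
\]
\item[{\rm(2)}] For $m\geq5$ and $\frac m{m-2}<p<\infty$,
\[
\|\Op(G_1VF)v\|_p\leq C|\log\ep|\,(\ep^{2+m/p}+\ep^{m-2})\|F\|_\ep\|v\|_p .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G^\infty$ be the convolution with $\one_{\ep|x|\geq1}G_0(\lam,x)$, and let
$J_\ep$ be the operator with kernel $\ep^mJ(\ep x,\ep y)$. By Lemma \ref{schur}
and Schur's test, $J_\ep$ is bounded in $L^p$ uniformly in $\ep$. Fubini's
theorem and scaling give
\[
\Op(G^\infty VF)v(x)=\ep^{m-2}\int V(z)\,(J_\ep v_z)(x-z)\,dz,\qquad
v_z=F(z,D)v .
\]
By \eqref{bern}, $\|v_z\|_p\leq\la z\ra^\tau\|F\|_\ep\|v\|_p$. So the $L^p$ norm
of this term is at most $C\ep^{m-2}\|F\|_\ep\|v\|_p$.

For the rest, let $l=0$ in case (1) and $l=2$ in case (2), where $G_1=G_2$. By
Lemma \ref{taylor}, the norm in $\Ag_\ep$ of the kernel of $G_l-G^\infty$ is at
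most $Cg_l(x)$, where
\[
g_0=\one_{\ep|x|<1}|x|^{2-m},\qquad
g_2=\one_{\ep|x|<1}\,\ep^2|x|^{4-m}+\one_{\ep|x|\geq1}|x|^{2-m}.
\]
The second inequality of \eqref{bern} yields the pointwise bound
\[
|\Op((G_l-G^\infty)VF)v|\leq C\ep^{m/p}\|F\|_\ep\|v\|_p\;g_l*(\ax^\tau|V|).
\]
Since $\ax^\tau V\in L^1\cap L^p$, the $L^p$ norm of the convolution is at most
\[
C\big(\|g_l\|_{L^1(|x|<1)}+\|g_l\|_{L^p(|x|>1)}\big)
\leq C|\log\ep|\,(\ep^l+\ep^{m-2-m/p}).
\]
Here $p>m/(m-2)$ is needed only for the second term of $g_2$.
\end{proof}

\subsection{Summation over the shells}

Take a radial $\chi\in C_0^\infty(\R^m)$ which equals $1$ for $|\xi|\leq\ep_0$
and $0$ for $|\xi|\geq2\ep_0$. For $u\in\Sg(\R^m)$ and $n\geq0$ put
\[
\ep_n=2^{-n}\ep_0,\qquad u_n=(\chi(2^nD)-\chi(2^{n+1}D))u .
\]
Then $u_n\in\Dg$, $\supp\hat u_n\subset\Gamma_{\ep_n}$,
$\|u_n\|_p\leq C\|u\|_p$, and $\sum u_n=\chi(D)u$ in $L^2$. The sum is finite if
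$u\in\Dg$. We define on $\Dg$
\[
Z_l=\Op(G_lV\psi_s)\chi(D),\quad l=0,1,\qquad\Pi=-\Op(\psi_s).
\]
Parseval's formula and $|D|^{-2}V\phi_j=-\phi_j$ show that
\begin{equation}\label{Pi}
\Pi=-\sum_j\phi_j\la V\phi_j,q_j(|D|)\,\cdot\,\ra=P+a\ph\otimes|D|^{-1}V\ph .
\end{equation}

\begin{proposition}\label{sum}
\begin{enumerate}
\item[{\rm(1)}] If $\ka<m-2$, $1\leq p<\infty$ and $\ka p<m$, then $W$ is
bounded in $L^p$.
\item[{\rm(2)}] If $\ka\geq1$, then $W$ is unbounded in $L^p$ for every
$p\geq m/\ka$.
\item[{\rm(3)}] Let $1<p<\infty$, and let $p<m$ if $\ka=2$. Then $W+Z_0$ is
bounded on $\Dg$ in the $L^p$ norm. If moreover $p>m/(m-2)$, so is $W+\Pi+Z_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{LS}, $(W-1)u_n=-\Op(G_0V\psi)u_n$. Proposition \ref{main} gives
$\|\psi\|_\ep\leq C\ep^{-\ka}$, so by Lemma \ref{shell} (1)
\[
\|(W-1)u_n\|_p\leq C|\log\ep_n|\,(\ep_n^{m/p-\ka}+\ep_n^{m-2-\ka})\|u\|_p .
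\]
This is summable in $n$. Together with (b), it proves (1).

(2) By interpolation with $L^2$ we may assume that $p=m/\ka$, which exceeds
$2$. Suppose that $W$ is bounded in $L^p$. Choose $f_j\in C_0^\infty(\R^m)$
with $\la f_j,\phi_k\ra=\delta_{jk}$. For $u\in\Dg$,
\[
\la f_j,W\chi(D)u\ra=\frac1{(2\pi)^m}\int\gamma_j\chi\hat u\,d\xi
+\sum_n\la f_j,\Op(\psi_r)u_n\ra .
\]
By \eqref{bern}, the $n$-th term of the sum is at most
$C\ep_n^{\ka}(1+\ep_n^{1-\ka})\|u\|_p$, which is summable. With the
Hausdorff-Young inequality we obtain
\[
\Big|\int\gamma_j\chi\hat u\,d\xi\Big|\leq C\|u\|_p\leq C\|\hat u\|_{p'},
\]
and hence $\gamma_j\chi\in L^p$ for all $j$. However, by the definition of
$\ka$, some $\gamma_j$ is the sum of $O(|\xi|^{1-\ka})$ and a non-zero
homogeneous function of degree $-\ka$. The latter is
$\la V,\phi_j\ra|\xi|^{-2}$ if $\ka=2$, and is $-a\la V,\ph\ra|\xi|^{-1}$ or
$i\xi\cdot\la yV,\phi_j\ra|\xi|^{-2}$ if $\ka=1$. As $\ka p=m$, this is a
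contradiction.

(3) By \eqref{LS}, for $u\in\Dg$,
\[
(W+Z_0)u=W(1-\chi(D))u+\chi(D)u-\sum_n\Op(G_0V\psi_r)u_n .
\]
The $L^p$ norm of the $n$-th term of the sum is at most
\[
C|\log\ep_n|\,(\ep_n^{m/p}+\ep_n^{m-2})(1+\ep_n^{1-\ka})\|u\|_p ,
\]
which is summable for the stated $p$ (recall that $\ka=2$ implies $m\geq5$).
This and (b) give the first assertion. Since $A_0V\psi_s=-\psi_s$, we have
$Z_0=Z_1+\Pi\chi(D)$, that is,
\[
W+\Pi+Z_1=(W+Z_0)+\Pi(1-\chi(D)).
\]
The last term is bounded for $m/(m-2)<p<\infty$ by \eqref{Pi}, because
$\phi_j\in L^p$, $V\phi_j\in L^{p'}$, and $q_j(|\xi|)(1-\chi(\xi))$ is a Mikhlin
multiplier.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{sec3d}

Let $m=3$, so that $\ka\leq1$. Statement (3) follows from Proposition
\ref{sum} (1) if $\ka=0$ and from Proposition \ref{sum} (2) if $\ka=1$. In view
of Proposition \ref{sum} (3), \eqref{Pi} and the boundedness of $P_1$,
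statements (1) and (2) are consequences of the following lemma.

\begin{lemma}
Let $m=3$. Then $\|Z_lu\|_p\leq C\|u\|_p$ on $\Dg$, for $1<p<3$ if $l=0$ and
for $3<p<\infty$ if $l=1$.
\end{lemma}

\begin{proof}
Put $\mu_j(\xi)=|\xi|\gamma_j(\xi)$. Then $\mu_0$ is the Fourier transform of an
integrable function. For $j\geq1$ we have $\la V,\phi_j\ra=0$, and so
\[
\mu_j(\xi)=\sum_{k=1}^3\frac{i\xi_k}{|\xi|}
\int_0^1\!\!\int e^{ity\xi}\,y_k(V\phi_j)(y)\,dy\,dt
\]
is a sum of symbols of Riesz transforms multiplied by Fourier transforms of
finite measures. Hence $w_j=\mu_j(D)\chi(D)u$ satisfies
$\|w_j\|_p\leq C\|u\|_p$ for $1<p<\infty$. Moreover $w_j\in L^1\cap L^\infty$,
and $\hat w_j$ has compact support away from $0$. By Fubini's theorem,
\[
Z_lu=\sum_j(V\phi_j)*\Omega_lw_j,\qquad
\Omega_l=\Op\big(|\xi|^{-1}G_l(|\xi|,x)\big).
\]
It remains to show that $\|\Omega_lw\|_p\leq C\|w\|_p$ for $w=w_j$.

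Let $M(s)$ be the mean of $w$ over the sphere $|y|^2=s$. Since
\[
\frac1{(2\pi)^3}\int\frac{e^{i\zeta|\xi|-iy\xi}}{|\xi|}d\xi
=\frac1{2\pi^2|y|}\int_0^\infty e^{i\zeta r}\sin(r|y|)\,dr
=\frac1{2\pi^2(|y|^2-\zeta^2)}
\]
for $\Im\zeta>0$, we have for these $\zeta$
\[
I(\zeta):=\frac1{(2\pi)^3}\int\frac{e^{i\zeta|\xi|}}{|\xi|}\hat w(\xi)d\xi
=\frac1\pi\int_0^\infty\frac{s^{1/2}M(s)}{s-\zeta^2}ds .
\]
Letting $\zeta\to0$ along the imaginary axis, we see that this holds also at
$\zeta=0$. Now $\Omega_lw(x)=(I(|x|)-lI(0))/4\pi|x|$ and
$\frac1{s-t}-\frac1s=\frac t{s(s-t)}$. Therefore, with $t=|x|^2$,
\[
\Omega_lw(x)=\frac{t^{l-1/2}}{4\pi^2}\int_0^\infty\frac{f(s)}{s-t-i0}\,ds,
\qquad f(s)=s^{1/2-l}M(s).
\]
The integral is a linear combination of $f$ and its Hilbert transform. The
Hilbert transform is bounded in $L^p(\R,|t|^\beta dt)$ for $-1<\beta<p-1$
(\cite[Chapter 9]{Gr}). For $\beta=\frac12+(l-\frac12)p$, this condition says
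that $1<p<3$ if $l=0$ and that $p>3$ if $l=1$. For these $p$, using
$dx=2\pi t^{1/2}dt$ on radial functions and H\"older's inequality on spheres,
\[
\|\Omega_lw\|_p^p\leq C\int_0^\infty|f(s)|^ps^\beta ds
=C\int_0^\infty|M(s)|^ps^{1/2}ds\leq C\|w\|_p^p .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th5}}\label{sec5d}

Let $m\geq5$. Then $\ka\leq2<m-2$, and Proposition \ref{sum} (1), (2) show that,
for $1\leq p<\infty$, $W$ is bounded in $L^p$ if and only if $\ka p<m$. Since
$\ka\leq1$ means $\Eg=\Eg_0$ and $\ka=0$ means $\Eg=\Eg_1$, this proves all
assertions about $W$ itself.

Here $\Pi=P$. By Lemma \ref{shell} (2) and $\|\psi_s\|_\ep\leq C\ep^{-2}$, we
have for $m/(m-2)<p<\infty$ and $u\in\Dg$
\[
\|Z_1u\|_p\leq C\sum_n|\log\ep_n|\,(\ep_n^{m/p}+\ep_n^{m-4})\|u\|_p
\leq C\|u\|_p .
\]
Proposition \ref{sum} (3) now implies that $W+P$ is bounded for
$m/(m-2)<p<m$, and for $m/(m-2)<p<\infty$ when $\Eg=\Eg_0$. By Lemma
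\ref{zero} (1), we may subtract $P_0$ in the first case and $P_1$ in the
second. \qed

\end{document}
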